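# Completeness of Binary Darboux Transformations for (2+1)-Dimensional Extensions of the KP Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chvartatskyi and Sydorenko introduced a matrix KP hierarchy with self-consistent sources in both Lax operators and generated solutions by Darboux transformations. We prove a converse. If the orders $2\le n<k$ of the operators are coprime and their leading coefficients are nonresonant, then *every* local holomorphic solution is obtained from the vacuum by one binary Darboux transformation of infinite rank with a trace-class potential. Every such solution therefore extends meromorphically to the whole $x$-plane, and its tau function is entire in $x$ of order at most $2n/(n-1)$. The conditions on the orders and leading coefficients are necessary. In particular, we obtain the meromorphic extension property for the KP equation itself, with the sharp order 4, and for the KP and modified KP equations with sources of both types.

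*Key words:* KP hierarchy; self-consistent sources; binary Darboux transformation; tau function; Painlevé property

*Mathematics Subject Classification:* 35Q53; 37K10; 37K35; 32D15

## 1 Introduction

The Kadomtsev–Petviashvili (KP) equation with self-consistent sources goes back to Mel'nikov [12]. Hierarchies containing it were constructed and dressed in [10, 19]. Chvartatskyi and Sydorenko [3] considered matrix Lax pairs in which each operator carries its own sources. Their hierarchy unites the two known types of the KP equation with sources and has a modified counterpart.

Darboux transformations and binary Darboux transformations (BDT) [11] are the standard way to solve these systems. The main result of [3] is the covariance of the Lax pairs under such transformations. Chvartatskyi, Dimakis and Müller-Hoissen [2] later showed that sources are created when the constant in the Darboux potential depends on time. Related constructions exist for discrete equations [5] and for constrained matrix hierarchies [9], and a continuous BDT is known for KdV [14]. These results produce families of solutions, but do not show that an arbitrary solution is reached. Sato's theory [15, 18] describes all formal solutions of the source-free hierarchy, and the Segal–Wilson construction [16] gives convergence for a special class of them.

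In 1+1 dimensions Domrin [6, 7] proved that all local holomorphic solutions of soliton equations of parabolic type, such as KdV and NLS, are globally meromorphic in $x$ and have entire tau functions. Domrin, Shumkin and Suleimanov [8, Section VI] point out that this extension property is not available for the KP equation. We know of no later proof.

The aim of this paper is to show that the BDT, once infinite rank is allowed, gives all local holomorphic solutions of the hierarchy of [3], and to deduce the extension property in 2+1 dimensions. No decay, periodicity or smallness is assumed, and a solution is not assumed to extend to higher flows.

In Section 2 we normalize the dressing operator and rewrite the hierarchy as a Riccati system. In Section 3 we construct a BDT that keeps the number of sources fixed and prove a Gevrey estimate, which is the main new step. From these we derive the completeness theorem (Theorem 3.4), and we show that its hypotheses are necessary. Section 4 treats the modified hierarchy, and Section 5 lists some remaining questions.

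## 2 The (2+1)-dimensional hierarchy and its dressing operator

We use pseudo-differential operators in $D=\partial/\partial x$ (see [4]). Their coefficients are matrices of holomorphic germs at the origin of $\mathbb C^3_{x,y,t}$. Subscripts $\ge0$ and $<0$ denote the differential and integral parts. For a differential operator $P=\sum p_iD^i$ put
$$P\{f\}=\sum p_if^{(i)},\qquad \{h\}P=\sum(-1)^i(hp_i)^{(i)}.$$
We need the following identities [3, Proposition 2.1]:
$$
(PfD^{-1}h)_{<0}=P\{f\}D^{-1}h,\qquad (D^{-1}hP)_{<0}=D^{-1}(\{h\}P),\qquad D^{-1}S_xD^{-1}=SD^{-1}-D^{-1}S. \tag{2.1}
$$

Throughout, $(a,b)$ is $(1,2)$ or $(2,1)$. We write $t_1=y$, $t_2=t$, $n_1=n$, $n_2=k$. Fix invertible constant $N\times N$ matrices $J_1=\operatorname{diag}(\lambda_\mu)$ and $J_2=\operatorname{diag}(\kappa_\mu)$. We write $\mu\sim\nu$ if $\lambda_\mu=\lambda_\nu$ and $\kappa_\mu=\kappa_\nu$. Consider
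$$
L_a^0=\partial_{t_a}-J_aD^{n_a},\qquad L_a=\partial_{t_a}-B_a-q_aD^{-1}r_a, \tag{2.2}
$$
where $B_a=J_aD^{n_a}+\cdots$ is a differential operator, $q_a$ is $N\times m_a$ and $r_a$ is $m_a\times N$.

A **local solution** is a collection of germs $B_a,q_a,r_a,S_{ab}$ such that
$$
L_aW=WL_a^0\quad(a=1,2)\qquad\text{for some } W=I+w_1D^{-1}+w_2D^{-2}+\cdots, \tag{2.3}
$$
$$
S_{ab,x}=r_aq_b,\qquad q_{b,t_a}=B_a\{q_b\}+q_aS_{ab},\qquad r_{b,t_a}=-\{r_b\}B_a+S_{ba}r_a. \tag{2.4}
$$
The series $W$ is formal, and no bound on its coefficients is assumed.

This is the hierarchy of [3, Section 2], with diagonal invertible leading coefficients. We have rescaled the times, absorbed the constant matrices $\mathcal M_0,\tilde{\mathcal M}_0$ into $r_a$, and removed the spectral matrices by multiplying $q_b,r_b$ by matrix exponentials in $t_a$. By [3, Proposition 2.3], equations (2.4) and $[L_1,L_2]_{\ge0}=0$ imply $[L_1,L_2]=0$.

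We first show that, for $J_1=J_2=I$, requirement (2.3) only fixes some constants of integration.

**Proposition 2.1.** *Let $2\le n<k$ and $J_1=J_2=I$, and let $B_1$ have no $D^{n-1}$ term. Assume (2.4), $[L_1,L_2]_{\ge0}=0$ and*
$$
\operatorname{ord}(B_2^n-B_1^k)<n(k-1). \tag{2.5}
$$
*Then there is an operator $W$ satisfying (2.3).*

*Proof.* The coefficient of $D^{n-1-j}$ in $L_1W=WL_1^0$ expresses $nw_{j,x}$ through $w_1,\dots,w_{j-1}$, so this equation has a solution. Write $W^{-1}L_2W=L_2^0-R$. Then $\operatorname{ord}R<k$ and $[L_1^0,R]=0$.

Up to terms of negative order, $W^{-1}B_1W=D^n$ and $W^{-1}B_2W=D^k+R$. If $\operatorname{ord}R\ge k-n$, then $B_2^n-B_1^k$ has order $k(n-1)+\operatorname{ord}R\ge n(k-1)$, contrary to (2.5). So either $R=0$ or $\operatorname{ord}R=k-n-j$ with $j\ge1$.

An operator $G$ commutes with $L_1^0$ exactly when $G_y=[D^n,G]$. Moreover, $[D^p,G]$ has the same leading term as $pG_xD^{p-1}$. Hence the leading coefficient of such a $G$ does not depend on $x$, and
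$$G=h(y,t)D^{-j}+\cdots\quad\Longrightarrow\quad [D^k,G]=\tfrac kn h_yD^{k-n-j}+\cdots.$$
Every germ $h$ occurs, because the lower coefficients of $G$ are found by integration in $x$.

In particular $R=h_0(y,t)D^{k-n-j}+\cdots$. Take $G$ as above with $\frac kn h_y=-h_0$, and replace $W$ by $W(I+G)$. The first equation in (2.3) is preserved, and $R$ becomes
$$(I+G)^{-1}\big(R+RG-G_t+[D^k,G]\big),$$
which has smaller order. On iterating, each $w_i$ changes only finitely many times, and the limit satisfies (2.3). ∎

For $B_1=D^2+u$, condition (2.5) holds if $B_2=D^k+\frac k2uD^{k-2}+\cdots$. With $B_2=D^3+\frac32uD+v$, the equation $[L_1,L_2]_{\ge0}=0$ reads
$$
\begin{gathered}
2v_x=\tfrac32(u_y+u_{xx})+3(q_1r_1)_x,\\
u_t-v_y+v_{xx}-u_{xxx}-\tfrac32uu_x+[u,v]+2(q_2r_2)_x-3(q_{1,x}r_1)_x+\tfrac32[q_1r_1,u]=0.
\end{gathered} \tag{2.6}
$$
Together with (2.4), this is the matrix KP equation with sources of both types found in [3]. Every holomorphic germ solving it is thus a local solution in our sense.

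The operator $W$ is far from unique. The following normalization is what makes our estimates possible.

**Proposition 2.2.** *Let $n<k$. For every local solution, $W$ can be chosen so that*
$$
(w_j)_{\mu\nu}(0,0,t)=0\qquad\text{for all } j\ge1 \text{ and } \mu\sim\nu. \tag{2.7}
$$

*Proof.* We use a variant of the Orlov–Schulman operator [13],
$$Y=\tfrac1kJ_2^{-1}\big(nyJ_1D^{n-k}+xD^{1-k}\big).$$
It has negative order and satisfies $[L_1^0,Y]=0$ and $[L_2^0,Y]=-I$. Let $h(t)$ be a matrix whose entries vanish for $\mu\not\sim\nu$, so that it commutes with $J_1$ and $J_2$. Then
$$G=\sum_{l\ge0}\frac1{l!}\frac{d^lh}{dt^l}\,Y^lD^{-j}=h(t)D^{-j}+\cdots$$
commutes with $L_1^0$ and $L_2^0$. Replacing $W$ by $W(I+G)$ preserves (2.3), leaves $w_1,\dots,w_{j-1}$ unchanged and adds $h$ to $w_j$. Apply this successively for $j=1,2,\dots$. ∎

Next we pass to affine coordinates. Without sources, this is the known Riccati form of the flows on the Sato Grassmannian [15, 18]. Let $\sum^{(a)}$ denote the sum over $l,l'\ge0$ with $l+l'=n_a-1$. For matrices $F_{ij},f_i^b,g_j^b$ $(i,j\ge0)$ and $S_{ab}$, consider the system
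$$
\begin{gathered}
\partial_xF_{ij}=F_{i+1,j}-F_{i,j+1}-F_{i0}F_{0j},\qquad \partial_xS_{ab}=g_0^af_0^b,\\
\partial_xf_i^b=f_{i+1}^b-F_{i0}f_0^b,\qquad \partial_xg_j^b=-g_{j+1}^b-g_0^bF_{0j},
\end{gathered} \tag{2.8}
$$
$$
\partial_{t_a}F_{ij}=J_aF_{i+n_a,j}-F_{i,j+n_a}J_a-\textstyle\sum^{(a)}F_{il}J_aF_{l'j}-f_i^ag_j^a, \tag{2.9}
$$
$$
\partial_{t_a}f_i^b=J_af_{i+n_a}^b-\textstyle\sum^{(a)}F_{il}J_af_{l'}^b+f_i^aS_{ab}, \tag{2.10}
$$
$$
\partial_{t_a}g_j^b=-g_{j+n_a}^bJ_a-\textstyle\sum^{(a)}g_l^bJ_aF_{l'j}+S_{ba}g_j^a. \tag{2.11}
$$

**Proposition 2.3.** *The formulae $W=I-\sum_jF_{0j}D^{-j-1}$, $q_b=f_0^b$, $r_b=g_0^b$ map the solutions of (2.8)–(2.11) onto the pairs consisting of a local solution and an operator $W$ satisfying (2.3).*

*Proof.* Put
$$V_i=D^i-\sum_jF_{ij}D^{-j-1},\qquad U_b=\sum_jg_j^bD^{-j-1},\qquad \nabla_aZ=Z_{t_a}+ZJ_aD^{n_a}.$$
The equations for $F$ and $g$ in (2.8) say that $DV_i=V_{i+1}-F_{i0}V_0$ and $DU_b=g_0^bV_0$. Equations (2.9) and (2.11) say that
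$$
\nabla_aV_i=J_aV_{i+n_a}-\textstyle\sum^{(a)}F_{il}J_aV_{l'}+f_i^aU_a, \tag{2.12}
$$
$$
\nabla_aU_b=\textstyle\sum^{(a)}g_l^bJ_aV_{l'}+S_{ba}U_a. \tag{2.13}
$$
Equation (2.3) says that $\nabla_aW=B_aW+q_aD^{-1}r_aW$.

Given a local solution and $W$, define
$$Q_i=(D^iW^{-1})_{\ge0},\qquad V_i=Q_iW,\qquad U_b=D^{-1}r_bW,\qquad f_i^b=Q_i\{q_b\}.$$
Each $Q_i$ is monic of order $i$, and $(V_i)_{\ge0}=D^i$. This gives the following rule: if $P$ is differential and $(PW)_{\ge0}=\sum c_iD^i$, then $PW=\sum c_iV_i$. Applied to $DV_i$, the rule yields $Q_{i+1}=DQ_i+F_{i0}$, and (2.8) follows.

By (2.1),
$$\nabla_aV_i=P_iW+f_i^aU_a,\qquad P_i=Q_{i,t_a}+Q_iB_a+(Q_iq_aD^{-1}r_a)_{\ge0}.$$
The rule gives $P_i=J_aQ_{i+n_a}-\sum^{(a)}F_{il}J_aQ_{l'}$, which proves (2.12). Since $Q_iq_a=(Q_iq_aD^{-1})_{\ge0}D+f_i^a$, equations (2.4) give $\partial_{t_a}f_i^b=P_i\{q_b\}+f_i^aS_{ab}$. This is (2.10).

Finally, (2.1), (2.3) and $S_{ba,x}=r_bq_a$ imply
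$$
\nabla_aU_b=(D^{-1}r_bB_a)_{\ge0}W+S_{ba}U_a+D^{-1}\big(r_{b,t_a}+\{r_b\}B_a-S_{ba}r_a\big)W. \tag{2.14}
$$
The last term vanishes by (2.4), and the rule gives (2.13).

Conversely, assume (2.8)–(2.11). Put $Q_0=I$ and $Q_{i+1}=DQ_i+F_{i0}$. By (2.8) we have $V_i=Q_iW$, $f_i^b=Q_i\{q_b\}$ and $U_b=D^{-1}r_bW$. Define
$$B_a=J_aQ_{n_a}-\textstyle\sum^{(a)}F_{0l}J_aQ_{l'}.$$
For $i=0$, equation (2.12) is (2.3), and (2.10) is the equation for $q_b$ in (2.4). Hence (2.14) holds. Comparing it with (2.13), we see that $D^{-1}(r_{b,t_a}+\{r_b\}B_a-S_{ba}r_a)$ is a differential operator, so it is zero. ∎

## 3 Dressing method and its completeness

### 3.1 Binary Darboux transformations with a fixed number of sources

Let $\varphi(x)$ and $\psi(x)$ be matrices of sizes $N\times K$ and $K\times N$. Put $\varphi_i=\varphi^{(i)}$ and $\psi_j=(-1)^j\psi^{(j)}$. Assume that they solve the vacuum linear problems
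$$
J_a\varphi_{n_a}=\varphi\Lambda_a,\qquad \psi_{n_a}J_a=\tilde\Lambda_a\psi \tag{3.1}
$$
with constant matrices $\Lambda_a,\tilde\Lambda_a$. Define
$$\Omega(x)=\int_0^x\psi\varphi\,dx,\qquad E_a(x)=\textstyle\sum^{(a)}\psi_lJ_a\varphi_{l'}.$$

Besides finite $K$, we allow the **universal pair**
$$
\varphi=\Big(\frac{x^i}{i!}I_N\Big)_{i\ge0}\ \ \text{(block row)},\qquad \psi=\Big(\frac{(-x)^j}{j!}I_N\Big)_{j\ge0}\ \ \text{(block column)}. \tag{3.2}
$$
For this pair, $\Lambda_a$ has blocks $J_a$ in the positions $(i,i+n_a)$ and zeros elsewhere, and $\tilde\Lambda_a=\Lambda_a^\top$. Modulo any power of $x$, the matrices $\varphi_i,\psi_j,\Omega,E_a$ have finitely many nonzero entries. The computations below are therefore valid for formal power series in $x$. Convergence is proved in Section 3.3.

**Theorem 3.1.** *Let the matrices $A,\alpha_b,\beta_b,s_{ab}$, of sizes $K\times K$, $K\times m_b$, $m_b\times K$, $m_a\times m_b$, depend only on $(y,t)$ and satisfy*
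$$
\begin{aligned}
A_{t_a}&=\Lambda_aA-A\tilde\Lambda_a-AE_a(0)A-\alpha_a\beta_a,\\
\alpha_{b,t_a}&=(\Lambda_a-AE_a(0))\alpha_b+\alpha_as_{ab},\\
\beta_{b,t_a}&=-\beta_b(\tilde\Lambda_a+E_a(0)A)+s_{ba}\beta_a.
\end{aligned} \tag{3.3}
$$
*Put $\Delta=I+A\Omega$ and $\tilde\Delta=I+\Omega A$. Then*
$$
\begin{gathered}
W=I-\varphi\Delta^{-1}AD^{-1}\psi,\qquad B_a=(WJ_aD^{n_a}W^{-1})_{\ge0},\\
q_b=\varphi\Delta^{-1}\alpha_b,\qquad r_b=\beta_b\tilde\Delta^{-1}\psi,\qquad S_{ab}=s_{ab}+\beta_a\Omega\Delta^{-1}\alpha_b
\end{gathered} \tag{3.4}
$$
*satisfy (2.3) and (2.4).*

*Proof.* Put $\hat A=\Delta^{-1}A=A\tilde\Delta^{-1}$, $\hat\alpha_b=\Delta^{-1}\alpha_b$ and $\hat\beta_b=\beta_b\tilde\Delta^{-1}$. We have $D^{-1}\psi=\sum_j\psi_jD^{-j-1}$. By Proposition 2.3, whose proof is purely algebraic, it suffices to verify (2.8)–(2.11) for
$$
F_{ij}=\varphi_i\hat A\psi_j,\qquad f_i^b=\varphi_i\hat\alpha_b,\qquad g_j^b=\hat\beta_b\psi_j. \tag{3.5}
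$$
From $\Omega_x=\psi\varphi$ we get
$$\hat A_x=-\hat A\psi\varphi\hat A,\quad \hat\alpha_{b,x}=-\hat A\psi\varphi\hat\alpha_b,\quad \hat\beta_{b,x}=-\hat\beta_b\psi\varphi\hat A,\quad S_{ab,x}=\hat\beta_a\psi\varphi\hat\alpha_b,$$
and (2.8) follows.

By (3.1), $E_{a,x}=\psi\varphi\Lambda_a-\tilde\Lambda_a\psi\varphi$. Hence $\Omega\Lambda_a-\tilde\Lambda_a\Omega=E_a(x)-E_a(0)$. Combined with the first equation in (3.3), this gives
$$
\begin{aligned}
\Delta_{t_a}&=(\Lambda_a-AE_a(0))\Delta-\Delta(\Lambda_a-\hat AE_a(x))-\alpha_a\beta_a\Omega,\\
\tilde\Delta_{t_a}&=(\tilde\Lambda_a+E_a(x)\hat A)\tilde\Delta-\tilde\Delta(\tilde\Lambda_a+E_a(0)A)-\Omega\alpha_a\beta_a.
\end{aligned}
$$
Differentiate $\Delta\hat A=A$, $\Delta\hat\alpha_b=\alpha_b$ and $\hat\beta_b\tilde\Delta=\beta_b$ in $t_a$. Use these two formulae together with $I-\Omega\hat A=\tilde\Delta^{-1}$ and $\tilde\Delta^{-1}\Omega=\Omega\Delta^{-1}$. The result is that $\hat A,\hat\alpha_b,\hat\beta_b,S_{ab}$ satisfy (3.3) with $E_a(x)$ in place of $E_a(0)$. Multiplying by $\varphi_i$ and $\psi_j$ and using the $x$-derivatives of (3.1), we obtain (2.9)–(2.11). ∎

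**Remark 3.2.** Let $K<\infty$ and $A=C^{-1}$. Then $W=I-\varphi(C+\Omega)^{-1}D^{-1}\psi$ is the BDT of [3, Section 3.2], with a time-dependent $C$ as in [2]. In the variables $\xi_a=C\alpha_a$, $\eta_a=\beta_aC$ and $c_{ab}=s_{ab}+\beta_aC\alpha_b$, system (3.3) becomes a succession of linear problems:
$$
\xi_{b,t_a}=\tilde\Lambda_a\xi_b+\xi_ac_{ab},\qquad \eta_{b,t_a}=-\eta_b\Lambda_a+c_{ba}\eta_a,\qquad C_{t_a}+C\Lambda_a-\tilde\Lambda_aC=E_a(0)+\xi_a\eta_a.
$$

### 3.2 Growth of the dressing data

Our hypothesis is
$$
2\le n<k,\qquad \gcd(n,k)=1,\qquad (\lambda_\mu/\lambda_\nu)^k\ne(\kappa_\mu/\kappa_\nu)^n\ \text{ for }\mu\not\sim\nu. \tag{3.6}
$$
The last condition is void when $J_1$ and $J_2$ are scalar matrices.

**Theorem 3.3.** *Assume (3.6). Take a local solution with $W$ normalized by (2.7), and the corresponding solution of (2.8)–(2.11). Then the restrictions of $F_{ij},f_i^b,g_i^b$ to $x=0$ are holomorphic in a common neighbourhood $\mathcal U$ of $0\in\mathbb C^2$. On $\mathcal U$, for some constant $M$,*
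$$
|F_{ij}|\le M^{i+j+1}(i!\,j!)^{1/n},\qquad |f_i^b|,\ |g_i^b|\le M^{i+1}(i!)^{1/n}. \tag{3.7}
$$

*Proof.* All functions in this proof are restricted to $x=0$.

*Step 1: norms.* We use majorant norms similar to those for analytic symbols [1]. For $\rho>0$, $s\ge0$ and a germ $h(y,t)$, put
$$\|h\|_s=\sum_{\gamma\in\mathbb Z_{\ge0}^2}\frac{\rho^{|\gamma|}\,|\partial^\gamma h(0)|}{\Gamma(s+|\gamma|+1)}.$$
For a matrix, sum over its entries. Any given germ has $\|h\|_0<\infty$ when $\rho$ is small. We have
$$
\begin{gathered}
\|h\tilde h\|_{s+\tilde s}\le\|h\|_s\|\tilde h\|_{\tilde s},\qquad \|h\|_{\tilde s}\le2\|h\|_s\ \ (\tilde s\ge s),\qquad \big\|h|_{y=0}\big\|_s\le\|h\|_s,\\
\|h_{t_a}\|_{s+1}\le\rho^{-1}\|h\|_s,\qquad \Big\|\int_0^yh\,dy\Big\|_s\le\rho\|h\|_{s+1}.
\end{gathered} \tag{3.8}
$$
The first inequality follows from the Leibniz rule and
$$\binom{\gamma+\tilde\gamma}{\gamma}\le\binom{|\gamma|+|\tilde\gamma|}{|\gamma|}\le\frac{\Gamma(s+\tilde s+|\gamma|+|\tilde\gamma|+1)}{\Gamma(s+|\gamma|+1)\,\Gamma(\tilde s+|\tilde\gamma|+1)}.$$
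Here the last ratio is nondecreasing in $s$ and $\tilde s$ because $\Gamma'/\Gamma$ increases. The second inequality holds because $\Gamma(v)\ge\frac12\Gamma(u)$ for $v\ge u\ge1$. The other three are immediate. Summing the Taylor series also gives
$$
|h(y,t)|\le2^{s+1}\Gamma(s+1)\|h\|_s\qquad\text{for }|y|+|t|\le\rho/2. \tag{3.9}
$$

*Step 2: a closed system for finitely many series.* In (2.12) and (2.13) no power of $D$ stands to the left of a function. We may therefore replace $D$ by a commuting variable $z$ and set $x=0$. Introduce the power series in $z^{-1}$
$$\chi_i=z^{-i}V_i=I-\sum_jF_{ij}z^{-i-j-1},\qquad \sigma_b=zU_b=\sum_jg_j^bz^{-j},$$
and the operators $T_aZ=ZJ_a+z^{-n_a}Z_{t_a}$. Then
$$
\begin{aligned}
T_a\chi_i&=J_a\chi_{i+n_a}-\textstyle\sum^{(a)}z^{-i-l-1}F_{il}J_a\chi_{l'}+z^{-i-n_a-1}f_i^a\sigma_a,\\
T_a\sigma_b&=\textstyle\sum^{(a)}z^{-l}g_l^bJ_a\chi_{l'}+z^{-n_a}S_{ba}\sigma_a.
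\end{aligned} \tag{3.10}
$$

Let $\mathcal X$ be the finite set of entries of $\chi_0,\dots,\chi_{k-1},\sigma_1,\sigma_2$. It contains the entries of $\chi_n$. By a *term* we mean an expression $c(y,t)z^{-d}\partial^\gamma X$ with $X\in\mathcal X$ and $c$ a germ. We use three classes of finite sums of terms, and of matrices with such entries:

- $\mathcal R_p$ (for $p\ge1$), in which every term has $d\ge p+n|\gamma|$;
- $\mathcal R$, in which every term has $d\ge\max(1,n|\gamma|)$;
- $\mathcal R'$, in which every term has $d\ge\max(1,n|\gamma|-n)$.

Thus $\mathcal R_{p+1}\subset\mathcal R_p\subset\mathcal R\subset\mathcal R'$. Each class is stable under $T_a$ and under multiplication by germs. Iterating the first equation in (3.10) gives
$$
J_a^{-e}T_a^e\chi_i-\chi_{i+en_a}\in\mathcal R_{i+1}\qquad(i,e\ge0). \tag{3.11}
$$

Write $\equiv$ for equality modulo $\mathcal R$. For $i<k$ we have $T_a^e\chi_i\equiv\chi_iJ_a^e$. Since $\gcd(n,k)=1$, there are $e_1,e_2\ge0$ with $i+e_1n=n+e_2k$. Apply (3.11) to $\chi_i$ with $a=1$, $e=e_1$, and to $\chi_n$ with $a=2$, $e=e_2$. Together with the second equation in (3.10), this gives
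$$
\chi_i\equiv G_i\chi_nG_i^{-1}\quad(0\le i<k),\qquad \sigma_b\equiv g_0^bJ_a\chi_{n_a-1}J_a^{-1}, \tag{3.12}
$$
where $G_i=J_1^{e_1}J_2^{-e_2}$.

It remains to control $Z=(\chi_n)_{\mu\nu}$. Formula (3.11) expresses $\chi_{n+nk}$ through $\chi_n$ in two ways. Subtracting them, we get
$$
\big[\lambda_\mu^{-k}(\lambda_\nu+z^{-n}\partial_y)^k-\kappa_\mu^{-n}(\kappa_\nu+z^{-k}\partial_t)^n\big]Z\in\mathcal R_{n+1}. \tag{3.13}
$$
If $\mu\not\sim\nu$, the constant term of the bracket is nonzero by (3.6), and so $Z\in\mathcal R$.

If $\mu\sim\nu$, the constant term vanishes. Multiply (3.13) by $z^n$. Apart from $k\lambda_\mu^{-1}Z_y$, the left side then contains only multiples of $z^{n-ne}\partial_y^eZ$ with $e\ge2$ and of $z^{n-ke}\partial_t^eZ$ with $e\ge1$. These lie in $\mathcal R'$ because $k>n$. The right side lies in $\mathcal R_1$. Hence $Z_y\in\mathcal R'$. Also $Z\equiv(\chi_0)_{\mu\nu}$ by (3.12), and $(\chi_0)_{\mu\nu}|_{y=0}=\delta_{\mu\nu}$ by (2.7). Therefore
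$$
Z=\delta_{\mu\nu}+R|_{y=0}+\int_0^yR'\,dy,\qquad R\in\mathcal R,\quad R'\in\mathcal R'. \tag{3.14}
$$

*Step 3: the first $k$ rows.* The relations (3.12)–(3.14) involve finitely many coefficient germs. Fix $\rho$ so that $\|\cdot\|_0$ is finite for all of them, and also for $g_0^b$, $S_{ab}$ and $f_l^b$ with $l<k$. Let $X_j$ be the coefficient of $z^{-j}$ in $X$, and put
$$\varepsilon_j=\max_{X\in\mathcal X}\|X_j\|_{j/n}.$$
Then $\varepsilon_0<\infty$.

The coefficient of $z^{-j}$ in a term is $c\,\partial^\gamma X_{j-d}$, with $d\ge1$. By (3.8) its norm is at most $2\|c\|_0\rho^{-|\gamma|}\varepsilon_{j-d}$. This holds in $\|\cdot\|_{j/n}$ for a term of $\mathcal R$, and in $\|\cdot\|_{j/n+1}$ for a term of $\mathcal R'$. In the second case the integration in (3.14) returns us to $\|\cdot\|_{j/n}$.

Estimate first the entries of $\chi_n$, and then the other elements of $\mathcal X$ by (3.12). We obtain
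$$\varepsilon_j\le M_1\max_{j'<j}\varepsilon_{j'}\qquad(j\ge1),$$
with $M_1\ge1$ independent of $j$. Hence $\varepsilon_j\le M_1^j\varepsilon_0$, and for some constant $c_1$
$$
\|F_{ij}\|_{(i+j+1)/n}\le c_1M_1^j\quad(i<k),\qquad \|g_j^b\|_{j/n}\le c_1M_1^j. \tag{3.15}
$$

*Step 4: all rows.* Put
$$\omega_i=\sup_jM_1^{-j}\|F_{ij}\|_{(i+j+1)/n}+\|f_i^1\|_{i/n}+\|f_i^2\|_{i/n}.$$
This is finite for $i<k$. Equations (2.9) with $a=1$ and (2.10) read
$$
\begin{aligned}
J_1F_{i+n,j}&=\partial_yF_{ij}+F_{i,j+n}J_1+\textstyle\sum^{(1)}F_{il}J_1F_{l'j}+f_i^1g_j^1,\\
J_af_{i+n_a}^b&=\partial_{t_a}f_i^b+\textstyle\sum^{(a)}F_{il}J_af_{l'}^b-f_i^aS_{ab}.
\end{aligned}
$$
In each product, one factor is controlled by $\omega_i$. The other is controlled by (3.15) or by the choice of $\rho$. So (3.8) gives
$$\|F_{i+n,j}\|_{(i+n+j+1)/n}\le c_2M_1^j\omega_i,\qquad \|f_{i+n_a}^b\|_{(i+n_a)/n}\le c_2\omega_i,$$
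with $c_2$ independent of $i$ and $j$. Thus $\omega_i\le2c_2(\omega_{i-n}+\omega_{i-k})$ for $i\ge k$, and $\omega_i$ grows at most exponentially.

Now (3.7) follows on $\mathcal U=\{|y|+|t|<\rho/2\}$ from (3.9), Stirling's formula and $(i+j)!\le2^{i+j}i!\,j!$. ∎

### 3.3 Completeness and meromorphic extension

**Theorem 3.4.** *Assume (3.6). For every local solution there is a neighbourhood $\mathcal U$ of $0\in\mathbb C^2$ with the following properties.*

1. *The solution is given by the BDT (3.4), with the universal pair (3.2) and a solution of (3.3) holomorphic in $\mathcal U$.*
2. *After a constant diagonal change of basis, $A\Omega$ is a holomorphic trace-class operator function on $\mathbb C\times\mathcal U$. The function $\tau=\det(I+A\Omega)$ is holomorphic there, and for some constant $c$*
$$\tau(0,y,t)=1,\qquad \partial_x\log\tau=-\operatorname{tr}w_1,\qquad \log|\tau|\le c\,(1+|x|)^{2n/(n-1)}.$$
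3. *The functions $\tau w_j$, $\tau q_a$, $\tau r_a$, $\tau S_{ab}$ are holomorphic on $\mathbb C\times\mathcal U$. The whole solution extends meromorphically to $\mathbb C\times\mathcal U$, with poles only where $\tau=0$.*

*Proof.* 1. Normalize $W$ by Proposition 2.2 and apply Proposition 2.3. Let $A,\alpha_b,\beta_b,s_{ab}$ be the values at $x=0$ of $(F_{ij})$, $(f_i^b)$, $(g_j^b)$, $S_{ab}$. For the universal pair, $\varphi_i(0)$ and $\psi_j(0)$ are the coordinate block vectors. So (2.9)–(2.11) at $x=0$ are exactly (3.3).

The family given by (3.4), (3.5) and the original family both satisfy (2.8), and they agree at $x=0$. System (2.8) expresses each $x$-derivative as a polynomial in finitely many unknowns. Hence the two families have the same Taylor series in $x$.

2. Take $M$ and $\mathcal U$ from Theorem 3.3, and let $\mathsf d=\operatorname{diag}\big((2M)^i(i!)^{1/n}I_N\big)_{i\ge0}$. Formulae (3.4) and (3.5) are unchanged by the substitution
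$$A\to\mathsf d^{-1}A\mathsf d^{-1},\quad \alpha_b\to\mathsf d^{-1}\alpha_b,\quad \beta_b\to\beta_b\mathsf d^{-1},\quad \varphi\to\varphi\,\mathsf d,\quad \psi\to\mathsf d\,\psi.$$
After it, $|A_{ij}|\le M2^{-i-j}$, and the $i$-th blocks of $\alpha_b$ and $\beta_b$ are bounded by $M2^{-i}$.

Put $\theta=1-1/n>0$. The moduli of the scalar factors in the blocks of $\varphi$, or of $\psi$, sum to
$$\sum_i\frac{(2M|x|)^i}{(i!)^\theta}=\sum_i2^{-i}\left(\frac{(4M|x|)^{i/\theta}}{i!}\right)^{\theta}\le2\exp\big(\theta(4M|x|)^{1/\theta}\big).$$
So $\varphi$ and $\psi$ are entire with values in $\ell^1$. In each row of the $i$-th block row of $A\Omega$, the moduli of the entries sum to at most $2^{-i}H$, where $H\ge2$ and $\log H\le c_3(1+|x|)^{1/\theta}$.

The entries of $A\Omega$ are therefore absolutely summable, locally uniformly on $\mathbb C\times\mathcal U$. Thus $A\Omega$ is a holomorphic trace-class operator function on $\ell^2$. For such a function, both $\tau=\det\Delta$ and $\tau\Delta^{-1}$ are holomorphic [17, Chapters 3 and 5]. We have $\tau=1$ at $x=0$, and
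$$\partial_x\log\tau=\operatorname{Tr}(\Delta^{-1}A\psi\varphi)=\operatorname{tr}F_{00}=-\operatorname{tr}w_1.$$

Hadamard's inequality, applied to finite sections, gives
$$|\tau|\le\prod_{i\ge0}(1+2^{-i}H)^N.$$
At most $1+\log_2H$ indices satisfy $2^{-i}H\ge1$. The remaining factors have product at most $e^{2N}$. Hence $\log|\tau|\le c_4(\log H)^2$, which is the stated bound.

3. Since $\tilde\Delta^{-1}=I-\Omega\Delta^{-1}A$, the functions (3.5) and $S_{ab}$ become holomorphic on $\mathbb C\times\mathcal U$ after multiplication by $\tau$. Near $x=0$ the Neumann series for $\Delta^{-1}$ converges, so by part 1 they coincide there with the given germs. The coefficients of $B_a$ are differential polynomials in the $w_j$. ∎

By Jensen's formula, for fixed $(y,t)\in\mathcal U$ the solution has $O(R^{2n/(n-1)})$ poles in $|x|\le R$. Parts 2 and 3 used only the bounds (3.7). So, conversely, every holomorphic solution of (3.3) for the universal pair that obeys these bounds produces a local solution. By Proposition 2.1, the theorem applies to all holomorphic germs solving (2.4), (2.6), for any $N,m_1,m_2$.

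**Corollary 3.5.** *Let $\mathcal V\subset\mathbb C^2$ be a domain, and let $u$ be a scalar holomorphic solution of the KP equation*
$$(4u_t-u_{xxx}-6uu_x)_x=3u_{yy}$$
*on $\{|x|<\delta\}\times\mathcal V$. Then $u$ extends meromorphically to $\mathbb C\times\mathcal V$. Locally in $(y,t)$ we have $u=2\partial_x^2\log\tau$, where $\tau$ is holomorphic, entire in $x$, and satisfies $\log|\tau|\le c(1+|x|)^4$. The exponent 4 cannot be lowered.*

*Proof.* Fix a point of $\{0\}\times\mathcal V$. The KP equation is the compatibility condition of
$$p_x=u_y,\qquad 3p_y=4u_t-u_{xxx}-6uu_x,$$
so $p$ exists near that point. Then $u$ and $v=\frac34(u_x+p)$ solve (2.6) without sources, and Theorem 3.4 applies. Equation (2.3) gives $u=-2w_{1,x}=2\partial_x^2\log\tau$. The extensions obtained from different points agree by the identity theorem.

For sharpness, note that $u=-x^2/\big(2(1+y)^2\big)$ solves the KP equation. For this solution, $\log\tau$ equals $-x^4/\big(48(1+y)^2\big)$ plus a function affine in $x$. ∎

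This example also shows that infinite rank is needed in Theorem 3.4. For $K<\infty$, equations (3.1) force $\tau$ to be of exponential type in $x$.

We now show that hypothesis (3.6) is necessary.

**Proposition 3.6.** *Let $1\le n\le k$ and $k\ge2$. If (3.6) fails, there is a local solution without sources that has no meromorphic extension to the whole $x$-plane.*

*Proof.* Let $h(x)$ be holomorphic in the unit disc, with the unit circle as its natural boundary. For $p\ge2$, successive integration gives a scalar dressing operator $W_p(x)$ with $W_pD^pW_p^{-1}=D^p+hD^{p-2}$. Let $e_{\mu\nu}$ denote the matrix units. There are three cases.

If $n=1$, take $W=\operatorname{diag}(W_k(x+\lambda_1y),1,\dots,1)$. Then (2.3) holds with $B_1=J_1D$ and $B_2=J_2\big(D^k+h(x+\lambda_1y)e_{11}D^{k-2}\big)$.

If $p=\gcd(n,k)\ge2$, take $W=W_pI_N$ and $B_a=J_a(D^p+hD^{p-2})^{n_a/p}$. The coefficient of $D^{n-2}$ in $B_1$ is $\frac np hJ_1$.

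In the remaining case $\gcd(n,k)=1$ and $(\lambda_\mu/\lambda_\nu)^k=(\kappa_\mu/\kappa_\nu)^n$ for some $\mu\not\sim\nu$. By Bézout's identity, $\lambda_\mu=c^n\lambda_\nu$ and $\kappa_\mu=c^k\kappa_\nu$ for some $c\ne1$. Put
$$\Theta=I+(c-1)e_{\mu\mu},\qquad P=\Theta D+he_{\mu\nu}.$$
The equation $(c-1)ZD+cZ_x+h=0$ is solved recursively by a scalar operator $Z$ of order $-1$. Then $W=I+Ze_{\mu\nu}$ satisfies $PW=W\Theta D$ and commutes with $J_a\Theta^{-n_a}$. So (2.3) holds with $B_a=J_a\Theta^{-n_a}P^{n_a}$. The $(\mu,\nu)$ entry of the coefficient of $D^{n_a-1}$ in $P^{n_a}$ is $h\,(c^{n_a}-1)/(c-1)$. It is nonzero for at least one $a$, since $c\ne1$ and $\gcd(n,k)=1$. ∎

## 4 The modified hierarchy

The modified hierarchy of [3, Section 4] has the Lax operators
$$\mathcal L_a=\partial_{t_a}-P_a-q_aD^{-1}p_aD,$$
where $P_a$ is a differential operator with no term of order zero. They take the form (2.2) with $B_a=P_a+q_ap_a$ and $r_a=-p_{a,x}$. With the integrals written as potentials, the equations are
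$$
\begin{gathered}
{}[\mathcal L_1,\mathcal L_2]_{\ge0}=0,\qquad S_{ab,x}=r_aq_b,\\
q_{b,t_a}=B_a\{q_b\}+q_aS_{ab},\qquad p_{b,t_a}=\{p_{b,x}\}(P_aD^{-1})+S_{ba}p_a.
\end{gathered} \tag{4.1}
$$
Differentiating the last equation in $x$ shows that (2.4) holds.

**Corollary 4.1.** *Let $k\ge3$ be odd, $P_1=D^2+uD$ and $P_2=D^k+\frac k2uD^{k-1}+\cdots$. Then every matrix holomorphic germ solving (4.1) extends meromorphically to $\mathbb C\times\mathcal U$, for some neighbourhood $\mathcal U$ of $0\in\mathbb C^2$.*

*Proof.* Choose an invertible germ $\phi$ with $\phi_x=\frac12\phi u$. The operators $\phi\mathcal L_a\phi^{-1}$ have the form (2.2) with
$$\hat B_a=\phi B_a\phi^{-1}+\phi_{t_a}\phi^{-1},\qquad \hat q_a=\phi q_a,\qquad \hat r_a=r_a\phi^{-1}.$$
They satisfy (2.4) with the same $S_{ab}$. By the choice of $\phi$, we have $\hat B_1=D^2+v$ and $\hat B_2=D^k+\tilde vD^{k-2}+\cdots$.

The coefficient of $D^{k-1}$ in the commutator gives $2\tilde v_x=kv_x$, so $\tilde v=\frac k2v+e(y,t)$. Replace $\phi$ by $h(y,t)\phi$, where $h$ is invertible and $h_y=\frac2khe$. This makes $e=0$, and Proposition 2.1 applies.

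Since $P_a\{I\}=0$, we have $\phi_{t_a}=\hat B_a\{\phi\}-\hat q_ap_a$ and $-p_{a,x}=\hat r_a\phi$. Hence (2.4) still holds when $\hat q_a$, $\hat r_a$, $S_{ab}$ are replaced by
$$(\hat q_a,\ \phi),\qquad \begin{pmatrix}\hat r_a\\0\end{pmatrix},\qquad \begin{pmatrix}S_{ab}&-p_a\\0&0\end{pmatrix}.$$
This replacement does not change the Lax operators. By Theorem 3.4, the functions $\phi,p_a,\hat q_a,S_{ab}$ and the coefficients of $\hat B_a$ are meromorphic on $\mathbb C\times\mathcal U$. Since $\det\phi\not\equiv0$, so are $q_a$ and the coefficients of $P_a$. ∎

For $k=3$ this covers the modified KP equation with sources of both types from [3].

## 5 Conclusion

Under condition (3.6), one binary Darboux transformation of the vacuum, built on the fixed eigenfunctions (3.2), gives every local holomorphic solution of the hierarchy (2.2)–(2.4). For diagonal invertible leading coefficients with $n\le k$ and $k\ge2$, condition (3.6) is necessary and sufficient for all local solutions to be globally meromorphic in $x$.

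Several questions remain. The data of the transformation obey the Riccati system (3.3), which we have linearized only for finite rank and invertible $A$. A description of its general solution by free data would be useful. The $N$-wave and DS-III systems of [3] contain an operator of order at most one and lie outside (3.6). Finally, we have shown that the exponent $2n/(n-1)$ is optimal for the KP equation, but we have not determined the optimal exponent for other pairs $(n,k)$.
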